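\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}

\title{The Algebraic Series with Almost Product Hankel Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
E\u gecio\u glu, Redmond and Ryavec evaluated several Hankel determinants as
\emph{almost products} and asked how far such evaluations extend. We answer this
question for all sequences of algebraic numbers with an algebraic generating
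function, taking an almost product to be a product times a P-recursive sequence.

An irrational algebraic series has almost product Hankel determinants if and only
if it is obtained from Gauss's hypergeometric continued fraction by a polynomial
substitution and a fractional linear transformation with polynomial coefficients.
In particular, for $\beta\ge2$ the entries $\binom{\beta k+\alpha}{k}$ give an
almost product exactly when $\beta\le3$.
\end{abstract}

\section{Introduction}

For most sequences $a_0,a_1,\ldots$ no useful formula is known for the Hankel
determinants
$$H_n=\det[a_{i+j}]_{0\le i,j<n}.$$
For a few, such as $a_k=\binom{3k+2}{k}$, they are products of factorials; see
\cite{K05}. E\u gecio\u glu, Redmond and Ryavec \cite{ERR07,ERR08} found an
intermediate behavior, which they called an almost product. For
$a_k=\binom{3k+1}{k}$ they proved
$$H_{n+1}=\prod_{i=1}^n\frac{(6i+4)!(2i+1)!}{2(4i+2)!(4i+3)!}\;
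\sum_{i=0}^n\frac{n!\,(4n+3)!!\,(3n+i+2)!}{(3n+2)!\,i!\,(n-i)!\,(4n+2i+3)!!}.$$
They treated several members of the family
\begin{equation}\label{ab}
a_k^{(\beta,\alpha)}(x)=\sum_{m=0}^k\binom{\beta k+\alpha-m}{k-m}x^m
\end{equation}
and asked whether the others can be evaluated too. All these sequences have an
algebraic generating function
$$f(z)=\sum_{k\ge0}a_kz^{-k-1}.$$
We determine which algebraic $f$ admit such an evaluation. Sequences, series and
polynomials have coefficients in $\Qb$ unless we say otherwise. The notion of an
almost product is informal in \cite{ERR07}, and we make it precise as follows.

\begin{definition}\label{def}
A \emph{product} is a sequence of nonzero numbers $\Pi_n$ such that
$\Pi_{n+1}\Pi_{n-1}/\Pi_n^2=\rho(n)$ for large $n$, where $\rho$ is a rational
function. A sequence $H_n$ is an \emph{almost product} if
$$H_n=\Pi^*_n\,h_n,\qquad \Pi^*_n=\Pi_{\lfloor n/M\rfloor},$$
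where $M\ge1$, $\Pi_n$ is a product, and $h_n$ is P-recursive, that is, satisfies
a nonzero linear recurrence with polynomial coefficients.
\end{definition}

Multiple sums of proper hypergeometric terms are P-recursive, so the definition
covers the evaluations of \cite{ERR07,ERR08}. It also allows $H_n$ to vanish and
to depend on the residue class of $n$.

Two Laurent series in $1/z$ are \emph{equivalent} if one is a fractional linear
transform of the other by a matrix in $GL_2(\Qb(z))$. A series is \emph{Riccati}
if $f'=u_0+u_1f+u_2f^2$ for some rational functions $u_i$. A \emph{Gauss series}
is
$$G(z)=\frac1z\,\frac{{}_2F_1(a,b+1;c+1;1/z)}{{}_2F_1(a,b;c;1/z)}.$$

\begin{theorem}\label{main}
Let $f$ be algebraic and not rational. The following are equivalent.
\begin{enumerate}
\item[(a)] The Hankel determinants of $f$ are an almost product.
\item[(b)] $f$ is equivalent to $F(R(z))$, where $R$ is a nonconstant polynomial
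and $F$ is an algebraic Riccati series unramified outside $0,1,\infty$.
\item[(c)] $f$ is equivalent to $G(R(z))$, where $R$ is a nonconstant polynomial
and $G$ is a Gauss series.
\end{enumerate}
\end{theorem}

Condition (a) concerns the single sequence $H_n$, which determines only half of
the coefficients of the Jacobi continued fraction of $f$. It nevertheless
controls much more.

\begin{corollary}\label{c1}
If the Hankel determinants of an algebraic series are an almost product, then so
are those of every equivalent series, and in particular those of the shifted
sequences $a_{k+m}$. The Galois group of the series is cyclic, dihedral, $A_4$,
$S_4$ or $A_5$.
\end{corollary}

\begin{corollary}\label{c2}
Let $\beta\ge2$ and $\alpha$ be integers and let $x\in\Qb$. The Hankel
determinants of (\ref{ab}) are an almost product if and only if $\beta\le3$.
\end{corollary}

A Riccati equation alone is not enough, as the next family shows.

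\begin{corollary}\label{c3}
Let $a\ne0,1$. The Hankel determinants of $((1-1/z)(1-a/z))^{1/3}-1$ are an almost
product if and only if $a\in\{-1,\frac12,2,\frac{1\pm\sqrt{-3}}2\}$.
\end{corollary}

The implication (c)$\Rightarrow$(a) uses known tools. Gessel and Xin \cite{GX}
applied Gauss's continued fraction to ternary tree series. Polynomial substitutions
and fractional linear transformations of continued fractions are studied in
\cite{GVA} and \cite{Zh}. Cigler and Tyson \cite{CT} treat the entries
$\binom{2k+r}{k}$. The closest earlier results toward the converse are the height
bounds of Bombieri and Cohen \cite{BC} and Zannier \cite{Za}, which come from a
point of infinite order on a Jacobian. We use their argument when $f$ is quadratic.

For $f$ of degree at least three, the proof of (a)$\Rightarrow$(b) has three steps.
\begin{enumerate}
\item[(I)] Compare the Hankel matrix with a block Hankel matrix at all places of a
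number field. The product formula forces $f$ to be Riccati.
\item[(II)] Study the Zariski closure of the Riccati equations of the tails of $f$.
This shows that an equivalent series has a continued fraction depending rationally
on the index.
\item[(III)] Recover the polynomial $R$ from the connection matrix of the resulting
difference equation.
\end{enumerate}
The second identity of \cite{ERR08} is a Riccati equation written coefficientwise.
Step (I) shows that an identity of this kind is unavoidable.

Section \ref{prelim} collects notation and quoted results, and Section \ref{size}
gives the estimates that follow from (a). Step (I) is in Section \ref{riccati}, the
quadratic case in Section \ref{quad}, and Steps (II) and (III) in Sections
\ref{tails} and \ref{diff}. Section \ref{eval} proves
(b)$\Rightarrow$(c)$\Rightarrow$(a), and Section \ref{special} proves the
corollaries. We close with open questions in Section \ref{disc}. The longer lemmas
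are proved in Appendices I--III.

\section{Preliminaries}\label{prelim}

\subsection{Continued fractions}

Write $[f]$ for the polynomial part of a Laurent series in $1/z$, and
$\{f\}=f-[f]$. We put $H_n(f)=H_n(\{f\})$. An index $n$ is \emph{normal} if
$H_n\ne0$. An irrational $f$ has infinitely many normal indices. They are the
degrees of the denominators of its convergents $P_n/Q_n$.

The \emph{tails} $f_n$ are defined for normal $n$ and are scaled to have leading
coefficient $1$. The first, $f_0$, is a multiple of $\{f\}$. If
$f_n=z^{-k}+\cdots$, then the next normal index is $n+k$, the remainder $Q_nf-P_n$
has exact order $z^{-n-k}$, and $f_{n+k}$ is a multiple of $\{1/f_n\}$. By
\cite[Lemma 2.2]{Han},
\begin{equation}\label{tail}
H_{n+m}(f)=H_n(f)\,\gamma_n^m\,H_m(f_n),
\end{equation}
where $-\gamma_{n+k}/\gamma_n$ is the leading coefficient of $\{1/f_n\}$. Two
series related by $GL_2(\Qb[z])$ have a common tail \cite{Sch}. Such
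transformations therefore preserve property (a).

\subsection{Riccati equations}

A series $f$ is Riccati exactly when $(f,1)^T$ is proportional to a solution of a
system $Y'=BY$ with $B$ rational and traceless. An algebraic $f$ is Riccati exactly
when all cross-ratios of its conjugates are constant. Indeed, cross-ratios of
solutions are constant. Conversely, if the cross-ratios are constant, the Riccati
equation through three conjugates contains them all and is Galois invariant. Series
of degree at most three are always Riccati.

If a Riccati series has degree at least three, all solutions of its system are
algebraic, and the projective monodromy group is the Galois group of $f$. Two such
series are equivalent if there is an isomorphism of their projective monodromy
representations that matches the two series. The reason is that the fractional
linear map between corresponding solutions is algebraic and single-valued.

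\subsection{Singular values}

Fix a number field $K$ containing all the data. Let $v$ run over its embeddings in
$\C$ and in the fields $\C_p$, so that $\sum_v\log|x|_v=0$ for $x\ne0$. Heights are
logarithmic, and we refer to \cite{BG} for their standard properties.

For a matrix series $\Phi$ with $\{\Phi\}=\sum\Phi_kz^{-k-1}$, put
$A_n(\Phi)=[\Phi_{i+j}]_{0\le i,j<n}$, and write $A_n=A_n(f)$. This matrix sends a
polynomial vector $Q$ of degree $<n$ to the first $n$ coefficients of $\{\Phi Q\}$.

We give $\sum c_iz^i$ the norm of the vector $(|c_i|_vr_v^i)$, using the Euclidean
norm for complex $v$ and the maximum norm otherwise. By Eisenstein's theorem we can
choose radii $r_v\ge1$, almost all equal to $1$, so that multiplication by $f$ has
norm at most $1$. We choose them so that multiplication by each of the finitely many
other fixed algebraic series below is also bounded, with norm at most $1$ for almost
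all $v$.

Let $\sigma_1(X)\ge\sigma_2(X)\ge\cdots$ be the singular values of $X$ in these
norms. For $p$-adic $v$ they are the absolute values of the elementary divisors. Put
$D_k=\sigma_1\cdots\sigma_k$, the norm of the $k$-th exterior power. Thus
$$D_n(A_n)=|H_n|_v\,r_v^{-n^2}.$$
If $X'$ is obtained from $X$ by deleting $t$ rows and columns in all, or by
restricting to a subspace of codimension $t$, then
$\sigma_{j+t}(X)\le\sigma_j(X')\le\sigma_j(X)$.

For real quantities depending on $v$ and $n$, we write
$$x_v\preceq y_v\qquad\mbox{if}\qquad \sum_v\max(0,x_v-y_v)=o(n^2).$$

\subsection{Capacity}

Fix one complex embedding $v_0$, and let $f$ be algebraic and irrational. A compact
set is \emph{admissible} if its complement is connected and $f$ is single-valued
and meromorphic there. We use three results.
\begin{enumerate}
\item[(S1)] There is an admissible set $S$ of least logarithmic capacity. It is a
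finite union of analytic arcs, across each of which $f$ has a nonzero jump
\cite{St,BSY}.
\item[(S2)] Off $S$ we have $|f-P_n/Q_n|^{1/2n}\to e^{-g_S}$ in capacity, where
$g_S$ is the Green function with pole at infinity \cite{St}.
\item[(S3)] Let $\epsilon_n$ be the $L^2$ distance on a large circle $|z|=r$ from
$f$ to the rational functions that vanish at infinity and have at most $n$ poles,
all inside the circle. Then $\epsilon_n^{1/2n}\to e^{-I}$, where $I$ is the
equilibrium Green energy, relative to the disc, of a certain admissible set
\cite{BSY}.
\end{enumerate}

\section{The size of an almost product}\label{size}

A Hankel determinant may be much smaller than the neighboring minors. The first
lemma says that this cannot happen throughout an interval of indices. Put $\eta=n$
for complex $v$ and $\eta=0$ otherwise.

\begin{lemma}\label{local}
Let $n$ be normal and let $1\le\ell<\ell'\le n/10$. With an absolute constant $C$,
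$$\log D_{n-\ell}(A_{n+\ell})\le\max_{|m-n|\le3\ell'}\log D_m(A_m)
+C\,\frac{|\log D_n(A_n)|}{\log(\ell'/\ell)}+C\ell'\eta .$$
\end{lemma}

\begin{lemma}\label{caplow}
Fix a small $\varepsilon>0$ and let $\ell=\lceil2\varepsilon n\rceil$. At $v_0$,
for large $n$,
$$\log D_{n-\ell}(A_{n+\ell})\ge n^2\log(\cp S/r_{v_0})-2\varepsilon^2n^2 .$$
\end{lemma}

Both lemmas are proved in Appendix I.

\begin{proposition}\label{sizeprop}
Suppose (a) holds, and let $n$ run over the normal indices. Then:
\begin{enumerate}
\item[(i)] $\rho$ has a finite nonzero limit at infinity.
\item[(ii)] For fixed $0<\theta<1$ and $\ell=\lfloor n^{1-\theta}\rfloor$,
$$\log D_{n-\ell}(A_{n+\ell})\preceq\log|\Pi_n^*|_v-n^2\log r_v .$$
\item[(iii)] $\log|\Pi_n^*|_{v_0}\ge n^2\log\cp S-o(n^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $D_n(A_n)\le1$ at each $v$, the product formula gives
\begin{equation}\label{total}
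\sum_v|\log D_n(A_n)|=n^2\sum_v\log r_v .
\end{equation}
The recurrences show that the vector with entries $1$, $h_j$ and
$(\Pi_{j+1}/\Pi_j)^{\pm1}$, for $j\le2n$, has height $O(n\log n)$. Hence
$\log|\Pi_n^*|_{v_0}=O(n^2)$. If $\rho(j)\sim cj^d$, then
$\log|\Pi_j|_{v_0}=\frac d2j^2\log j+O(j^2)$. This proves (i), and it follows that
$\log|\Pi_m^*|_{v_0}=\lambda m^2+o(m^2)$ for some $\lambda$.

For (ii), apply Lemma \ref{local} with $\ell'=\lfloor n^{1-\theta/2}\rfloor$. By
(\ref{total}) its error terms sum to $O(n^2/\log n)$. Replacing
$|H_m|_vr_v^{-m^2}$ by $|\Pi_n^*|_vr_v^{-n^2}$ costs $O(\ell'n\log n)$ in all.

For (iii), combine the two lemmas with $\ell'=\lfloor\sqrt\varepsilon\,n\rfloor$.
This gives $\lambda\ge\log\cp S-O(1/|\log\varepsilon|)$. Let $\varepsilon\to0$.
\end{proof}

\section{The Riccati equation}\label{riccati}

\begin{proposition}\label{ricprop}
If (a) holds, then $f$ is Riccati.
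\end{proposition}

Suppose that $f$ is not Riccati. Let $L$ be the Galois closure of $K(z,f)$ over
$K(z)$, let $g$ be its degree, and let $x_1,\ldots,x_d\in L$ be the conjugates of
$f$. We enlarge $K$ when needed, so that it is the constant field of $L$ and the
place chosen below is rational.

\subsection{A degenerate position of the conjugates}

Choose a short subarc $I$ of $S$ in general position, and realize $L$ as a field of
functions near $I$. The two boundary values of $f$ on $I$ are distinct conjugates.
Call this pair and its Galois translates \emph{edges}. They form a regular graph on
the $x_i$.

Some two disjoint edges have a nonconstant cross-ratio. To see this, suppose the
contrary. If the valence is at least two, normalize so that $\{\infty,0\}$ and
$\{\infty,1\}$ are edges. Any other vertex $x$ has a neighbor $x'\ne\infty$. If $x'$
is $0$ or $1$, then $x$ is constant. Otherwise $x/x'$ and $(x-1)/(x'-1)$ are
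constant, and again so is $x$. If the valence is one, normalize one edge to
$\{\infty,0\}$. The others are then $\{x,\lambda x\}$ with $\lambda$ constant. The
cross-ratio of $\{x,\lambda x\}$ and $\{x',\lambda'x'\}$ is a nonconstant function
of $x/x'$, so $x/x'$ is constant. In both cases $f$ would be Riccati.

Let $\mathfrak p$ be a pole of
$$\frac{(x_i-x_k)(x_j-x_l)}{(x_i-x_j)(x_k-x_l)}$$
for two such edges $\{x_i,x_j\}$ and $\{x_k,x_l\}$. Choose a fractional linear
transformation over $L$,
$$\varphi_i=\frac{m_1x_i+m_2}{m_3x_i+m_4},$$
that minimizes the sum of the pairwise orders of contact of the $\varphi_i$ in
$\PP^1$ at $\mathfrak p$. We may assume that the values
$c_i=\varphi_i(\mathfrak p)$ are finite. They have two properties.
\begin{enumerate}
\item[(C1)] No value occurs more than $d/2$ times. If $0$ occurred $k>d/2$ times,
division by a local parameter would lower the sum by $\binom k2-\binom{d-k}2>0$.
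\item[(C2)] The two ends of some edge have the same value, since the cross-ratio
has a pole at $\mathfrak p$.
\end{enumerate}

\subsection{The three lemmas}

Fix a $K[z]$-order $\cO\cong K[z]^g$ in $L$. Elements of
$\mathcal L=L\otimes_{K(z)}K((1/z))$ then act as $g\times g$ matrix series, and $f$
acts as a scalar. Since $\prod(f-x_i)=0$ in $\mathcal L$, the elements
$$e_i=\prod_{j\ne i}\frac{f-x_j}{x_i-x_j}$$
are orthogonal idempotents, with $\sum e_i=1$ and $f=\sum x_ie_i$. Define
$$\Phi=\sum_ic_ie_i .$$
This is a matrix with entries in $K(z,f)$. Let $\mu_n$ be a nonzero minor of
$A_n(\Phi)$ of the largest possible size.

\begin{lemma}\label{rank}
The rank of $A_n(\Phi)$ is $gn-O(1)$.
\end{lemma}

\begin{lemma}\label{transfer}
For sufficiently small $\theta>0$ and $\ell=\lfloor n^{1-\theta}\rfloor$,
$$\log|\mu_n|_v-gn^2\log r_v\preceq g\log D_{n-\ell}(A_{n+\ell}).$$
\end{lemma}

\begin{lemma}\label{gain}
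There is $c>0$ such that $\log|\mu_n|_{v_0}\le gn^2\log\cp S-cn^2$ for large $n$.
\end{lemma}

The proofs are in Appendix II. Lemma \ref{rank} uses (C1), and Lemma \ref{gain}
uses (C2).

\begin{proof}[Proof of Proposition \ref{ricprop}]
Let $n$ be normal. Lemma \ref{transfer} and Proposition \ref{sizeprop}(ii) give
$\log|\mu_n|_v\preceq g\log|\Pi_n^*|_v$. Lemma \ref{gain} and Proposition
\ref{sizeprop}(iii) give
$$\log|\mu_n|_{v_0}\le g\log|\Pi_n^*|_{v_0}-cn^2+o(n^2).$$
Summing over $v$, we obtain $0\le-cn^2+o(n^2)$, a contradiction.
\end{proof}

\section{The quadratic case}\label{quad}

Let $f$ be quadratic and satisfy (a). Its curve has two points $\infty^\pm$ over
$z=\infty$, and $f$ is expanded at $\infty^+$. Following \cite{BC}, we show that
$\delta=\infty^+-\infty^-$ is a torsion class.

Take $n$ normal and $\ell=\lfloor\sqrt n\rfloor$. The first $n-\ell$ rows of $A_n$
are independent. By Proposition \ref{sizeprop}(ii), the vector of their maximal
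minors has height $o(n^2)$. The Bombieri--Vaaler form of Siegel's lemma
\cite[\S2.9]{BG} gives a polynomial $Q\ne0$ of degree $<n$ and height $o(n^2/\ell)$
such that $u=\{Qf\}=O(z^{\ell-n-1})$.

The norm of $u$ to $K(z)$ has a fixed denominator. Its numerator has degree
$O(\ell)$ and height $o(n^2/\ell)$. Hence the divisor of $u$ is $(n-\ell)\delta$
plus a signed sum of $O(\ell)$ points whose heights add up to $o(n^2/\ell)$. The
Cauchy--Schwarz inequality for the N\'eron--Tate height gives
$(n-\ell)^2\hat h(\delta)=o(n^2)$. So $\delta$ is torsion.

Choose a function $w$ whose divisor is a nonzero multiple of $\delta$. Its norm is
constant, and we scale it to be $1$. Then $R=(w+2+w^{-1})/4$ is a polynomial in
$z$, and $(1-1/R)^{1/2}=\pm(w-1)/(w+1)$ generates the same field as $f$. This
proves (b).

\section{The tails of the continued fraction}\label{tails}

In this section and the next, $f$ satisfies (a) and has degree at least three. By
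Proposition \ref{ricprop} it has a system $Y'=BY$.

A rational gauge transformation, followed by removal of the trace, gives a system
$Y'=B^0Y$ whose finite poles are simple, with residue eigenvalues $\pm\theta_i$,
$0<2\theta_i<1$. This is possible because the local monodromy has finite order and
lattices over $\Qb[z]$ are free. Let $f^0=Tf$ be the corresponding series, where $T$
is a polynomial matrix. Let $U_n$ and $U_n^0$ in $GL_2(\Qb[z])$ be the products of
the continued fraction steps that take $f$ and $f^0$ to their tails. Let $B_n$ and
$B_n^0$ be the transformed systems.

\begin{proposition}\label{ratprop}
There are integers $n_0,M_1>0$ and matrices $A(\nu,z)$, $B(\nu,z)$, rational in both
variables, with the following property. For each integer $\nu\ge0$, the index
$n=n_0+M_1\nu$ is normal for $f^0$, and
$$B_n^0=B(\nu,z),\qquad U^0_{n+M_1}=A(\nu,z)\,U_n^0 .$$
\end{proposition}

\subsection{The variety of the tails}

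The boundedness of the equations of the tails goes back to Laguerre; see
\cite{Mag}. At infinity, $Y'=BY$ has a basis of solutions that are powers of $z$
times Laurent series, the second being proportional to $(f,1)^T$. The rows of $U_n$
are constant multiples of $(Q_n,-P_n)$ and of the corresponding row for the
preceding convergent. So for large normal $n$, the matrix $U_n$ takes this basis, up
to constant factors, to
\begin{equation}\label{fund}
(I+O(1/z))\diag(z^{n+c},z^{-n-c}),
\end{equation}
with $c$ independent of $n$. Therefore
\begin{equation}\label{res}
B_n=\frac{n+c}{z}\diag(1,-1)+O(z^{-2}).
\end{equation}

The $B_n$ have a fixed denominator, so their numerators have bounded degree. The
upper right entry of $B_n$ is nonzero and is $O(f_n/z)$. Hence the gaps between
normal indices are bounded. The Riccati equation determines $f_n$ from $B_n$, and
the only division needed for the coefficient of $z^{-k}$ is by $2(n+c)+k$. The same
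statements hold for $f^0$.

Let $n'$ be the least normal index of $f^0$ with $n'\ge n$. By (\ref{fund}) for the
two systems, the polynomial matrix $T_n=U^0_{n'}TU_n^{-1}$ has bounded degree. Put
$t_n=\Pi_{j+1}/\Pi_j$, where $j=\lfloor n/M\rfloor$. For large normal $n$, form the
point $p_n$ of a fixed affine space with coordinates
$$n,\quad n\bmod M,\quad n'-n,\quad \gamma_n,\quad t_n,\quad h_n,\ldots,h_{n+r},$$
together with the coefficients of $B_n$, $B^0_{n'}$ and $T_n$. Here $r$ is the order
of the recurrence for $h_n$. The point for the next normal index is given by one of
finitely many rational formulas in $p_n$. Which formula applies is decided by the
vanishing of certain coefficients.

Choose a minimal irreducible closed set $X$ such that $\{n:p_n\in X\}$ has positive
upper density. For some $M_1>0$, the set of $n$ with $p_n,p_{n+M_1}\in X$ still has
positive upper density. By minimality, both families of points are Zariski dense in
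$X$. So $p_n\mapsto p_{n+M_1}$ is given, on a dense open set, by a dominant rational
map of $X$ to itself.

Write $\nu$ for the first coordinate on $X$. Our map induces an automorphism of the
algebraic closure of $\Qb(\nu)$ in $\Qb(X)$. The finite branch points of this
extension are invariant under translation by $M_1$, so there are none, and the
extension is trivial. Replace $X$ by a smooth projective model on which $\nu$ is a
morphism. Then all but finitely many fibers $X_{\nu_0}$ are smooth and irreducible.

Let $\mathbf B$, $\mathbf B^0$ and $\mathbf f$ be the generic values of $B_n$,
$B^0_{n'}$ and $f_n$. They have coefficients in $\Qb(X)$. By density, (\ref{tail})
and Definition \ref{def} give identities on $X$:
\begin{equation}\label{generic}
H_m(\mathbf f)=\gamma^{-m}\,t^{m'}\,\frac{h_{\nu+m}}{h_\nu}
\prod_{i=1}^{m'-1}\rho(\nu'+i)^{m'-i}.
\end{equation}
Here $\nu=M\nu'+j$, where $j$ is the constant value of the second coordinate, and
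$m'=\lfloor(m+j)/M\rfloor$.

\subsection{Reducible fibers}

Call $X_{\nu_0}$ \emph{reducible} if the restriction of $\mathbf B$ has an invariant
line defined over $\Qb(X_{\nu_0})(z)$. The next lemma is proved in Appendix III. We
write $y=1/z$.

\begin{lemma}\label{val}
Let $\mathfrak o$ be a complete discrete valuation ring. Let
$P,Q\in\mathfrak o[[y]]$ be coprime, with $P(0)=0\ne Q(0)$. Suppose their reductions
are linearly independent over the polynomials in $y$. Then, for infinitely many $m$,
$$\ord H_m(P/Q)=-2m\ord Q(0)+O(1).$$
\end{lemma}

\begin{lemma}\label{red}
Infinitely many fibers are reducible.
\end{lemma}

\begin{proof}
Suppose not. Take $\nu_0$ with large negative real part, and let $\ord$ be the
valuation along $X_{\nu_0}$. The coordinates are integral, and $\gamma,t,h_\nu$ are
units. The formal solution of $Y'=\mathbf BY$ along $\mathbf f$ is computed with
divisions by $k$ and by $2(\nu+c)+k$. At most one of these divisors is not a unit.
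So $\mathbf f=P/Q$ as in Lemma \ref{val}.

The leading coefficient of the recurrence has finitely many zeros, so
$\ord h_{\nu+m}$ is bounded below. Thus (\ref{generic}) gives
$\ord H_m(\mathbf f)\ge\kappa m/M-O(1)$, where $\kappa$ is the sum of the orders of
$\rho$ on $\nu_0'+\Z$. Lemma \ref{val} yields
$$\kappa\le-2M\ord Q(0)\le0 .$$
This applies to every class modulo $\Z$. By Proposition \ref{sizeprop}(i), the
values of $\kappa$ for all the classes add up to zero. Hence each is zero, $Q(0)$ is
a unit, and $\mathbf f$ is integral along $X_{\nu_0}$. So the factors $2(\nu+c)+k$
with $k$ large produce no poles.

Consequently all coefficients of $\mathbf f$ are regular on one affine open subset
of $X$. Spread this set out over a ring of integers with finitely many primes
inverted, so that $\nu$ is smooth and the coefficients of $\mathbf B$ are regular.
No component of a divisor $2(\nu+c)+k=0$ lies in a single characteristic. By
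normality, the coefficients of $\mathbf f$ are regular on this integral model.

Reduce modulo a large prime $p$. The $p$-curvature $(d/dz-\mathbf B)^p$ is a
traceless matrix, rational in $z$ \cite{Katz}. It is nonzero, because by (\ref{res})
its leading coefficient at infinity is $\pm((\nu+c)^p-(\nu+c))\diag(1,-1)$. It
preserves the line of $(\mathbf f,1)^T$. So $\mathbf f$ modulo $p$ satisfies a
nonzero equation of degree at most two over the rational functions in $z$.

Linear dependence of finitely many series $z^i\mathbf f^j$ is preserved by
specialization. Hence one fixed tail $f_n$ has degree at most two modulo almost every
prime. But its minimal polynomial has degree at least three and remains absolutely
irreducible modulo almost every prime. This is a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{ratprop}}

If $Y'=\mathbf B^0Y$, then $u=Y_1/\sqrt{\mathbf B^0_{12}}$ satisfies $u''=Vu$ with
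$V\in\Qb(X)(z)$. On all but finitely many reducible fibers, the Fuchsian system
$\mathbf B^0$ is also reducible. There
$$V=w'+w^2,\qquad w=\sum_i\frac{\epsilon_i}{z-z_i},$$
with $\epsilon_i\in\Qb$ and $z_i$ algebraic over the function field of the fiber.
Each term of $w$ has Gauss norm at most $1$ for every valuation trivial on $\Qb$. So
on such a fiber $V$ has no polar divisor independent of $z$. By Lemma \ref{red}, $V$
has no such polar divisor on $X$ that dominates the $\nu$-line. Hence it has none on
a general fiber $X_{\nu_0}$, $\nu_0\in\C$.

Fix a class of loops avoiding the poles of $\mathbf B^0$. Outside a subset of
codimension two in $X_{\nu_0}$, the function $V$ is regular along some
representative of the class. The square of the trace of the monodromy therefore
extends holomorphically to the compact variety $X_{\nu_0}$, and is constant.

For irrational $\nu_0$ the monodromy is irreducible, so its conjugacy class is
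locally constant on the fiber. The exponents are nonresonant at every singular
point, including infinity. Two such systems with the same monodromy differ by a
gauge transformation that is holomorphic on $\PP^1$, and so is constant. It is
diagonal by (\ref{res}), and scalar by the normalization of the tails.

Thus $\mathbf B^0$ is constant on these fibers, and is a rational function of $\nu$
and $z$. The same is true of the matrix of the steps from $n'$ to $n'+M_1$, which is
computed from $\mathbf B^0$. These formulas hold for all but finitely many values of
$\nu$. Start at a general $p_n\in X$ with $n$ large, iterate, and relabel $\nu$.
\hfill$\square$

\section{The difference equation}\label{diff}

Proposition \ref{ratprop} gives a pair of equations
$$Y(\nu+1)=A(\nu,z)Y(\nu),\qquad \partial_zY=B(\nu,z)Y,$$
which are compatible for complex $\nu$:
\begin{equation}\label{compat}
\partial_zA=B(\nu+1)A-AB(\nu).
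\end{equation}

\subsection{The limit of the coefficients}

The determinant of $A$ depends only on $\nu$. After doubling $M_1$ if necessary and
multiplying $A$ by a scalar, we may assume that $\det A\to1$. The first component of
$Y$ then satisfies
$$u(\nu+2)=\alpha(\nu,z)u(\nu+1)-\beta(\nu,z)u(\nu),\qquad \beta\to1 .$$
Suitable common multiples of the numerators and denominators of the convergents of
$f^0$ form a basis of solutions.

Write $\lim\alpha=\zeta+\zeta^{-1}$ with $1\le|\zeta|\le\infty$. By the
Poincar\'e--Perron theorem, for almost every $z$ the $\nu$-th root of the chordal
distance between successive convergents of our progression tends to $|\zeta|^{-2}$.
Comparison with (S2) for $f^0$ gives $\log|\zeta|=M_1g_S$ almost everywhere. So
$R_0(z)=\lim\alpha$ is a nonconstant rational function without finite poles. It is
therefore a polynomial.

Pass to the companion form of the recurrence. Outside a finite set $\Sigma$, which we
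take to contain $R_0^{-1}(\pm2)$, we have $A=A_0(z)+O(1/\nu)$, where $A_0$ has
eigenvalues $\zeta^{\pm1}$.

We also have $B=O(\nu)$. Indeed, suppose $B$ has leading term $\nu^kB_*$ with
$k\ge2$. The terms of order $\nu^k$ in (\ref{compat}) show that $B_*$ is diagonal in
an eigenbasis of $A_0$. The diagonal terms of order $\nu^{k-1}$ then give
$kB_*A_0=0$. We enlarge $\Sigma$ so that the bound $B=O(\nu)$ is locally uniform
outside it.

\subsection{The connection matrix}

We use Birkhoff's theorem \cite{Bir}, as stated in
\cite[Theorems 1.3 and 1.7]{Bor}. If $\zeta^2\notin\mathbb R$, the difference
equation has meromorphic bases $\psi_\pm$ and $\chi_\pm$, holomorphic far to the
right and far to the left respectively. In any right (respectively left) half-plane
they are asymptotic to $\zeta^{\pm\nu}$ times a power of $\nu$ times an eigenvector
of $A_0$. Moreover
$$\chi_+=a\psi_++c\psi_-,\qquad \chi_-=b\psi_++d\psi_-,$$
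where $a,b,c,d$ are rational in $q=e^{2\pi i\nu}$, and $a,d$ are finite and nonzero
at $q=0,\infty$.

On vertical strips $|\zeta^{2\nu}|\asymp|q|^{\arg\zeta/\pi}$. Suppose that
$|\zeta|>1$ and $k\pi<\arg\zeta<(k+1)\pi$. Give the line of $\psi_++q^k\xi\psi_-$ the
coordinate $\xi$. This does not depend on the branch of $\log\zeta$. Define
$$\tau=\xi(\chi_+),\qquad \tau^*=q/\xi(\chi_-).$$
By the asymptotics, these rational functions of $q$ vanish at $0$ and are finite at
$\infty$.

We compare the bases at two points close to a point $z_1\notin\Sigma$, using a branch
of $\log\zeta$ that is analytic near $z_1$. Transport by the differential equation
has norm $O(e^{\varepsilon|\nu|})$, with $\varepsilon$ as small as we like. The
transition matrix between the two right bases is periodic in $\nu$, hence holomorphic
for $q\in\C^*$. Its diagonal entries are $O(e^{\varepsilon|\nu|})$, so they are
constant. Its other entries are $O(|\zeta^{\pm2\nu}|e^{\varepsilon|\nu|})$. They
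vanish unless $\arg\zeta(z_1)=j\pi$ for an integer $j$, and then they are constant
multiples of $q^{\pm j}$. The same holds for the left bases. If $|\zeta|>1$, letting
$\nu\to\pm\infty$ shows that $\psi_-$ and $\chi_+$ are preserved up to constant
factors.

Call the components of $R_0^{-1}(\C\setminus\mathbb R)$ \emph{cells}. We have shown
that on each cell the four lines are single-valued and are preserved by transport. So
each cell has a function $\tau$, defined up to a constant factor. Up to constant
factors there are two crossing rules:
\begin{itemize}
\item Over $(2,\infty)$ or $(-\infty,-2)$, with $\arg\zeta$ increasing, $\xi$
becomes $\xi/q-h$. The new $\tau$ vanishes at $0$, so $h=\tau'(0)$. We write
$s\tau=\tau/q-\tau'(0)$.
\item Over $(-2,2)$ the labels $\pm$ are exchanged, and $\xi$ becomes $q/\xi$. We
write $\iota\tau=\tau^*$.
\end{itemize}

Every cell meets a large circle. Going around this circle, we see that all cells are
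joined by crossings of the first kind, and that their functions $\tau$ form one cycle
under $s$.

If one $\tau$ were zero, all would be, and the pair of lines $\psi_\pm$ would be
invariant under monodromy. For large integer $\nu$, the minimal solution $\psi_-$
corresponds to the limit $f^0$ of the convergents. So $f^0$ would have degree at most
two. Hence $\tau\ne0$. We normalize $\xi$ on each cell so that the lowest Taylor
coefficient of $\tau$ is $1$.

The function $\Theta=\tau\tau^*$ is the same on all cells. Indeed,
$$1-\Theta/q=(ad-bc)/ad .$$
Crossings of the first kind preserve $a$ and $ad-bc$ up to constants. The $d$ of a
cell is, up to a constant, the $a$ of a neighbor across $(-2,2)$. So $1-\Theta/q$ is
the same on all cells up to a constant, and its value at $q=0$ is $1$. Both crossing
rules therefore depend only on $\tau$, including the constants in the changes of
$\xi$.

\subsection{The cycle of the functions $\tau$}

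Write $\tau=q^uN/D$ in lowest terms, with $u\ge1$ and $N(0)=D(0)=1$. The denominator
$D$ is unchanged by $s$, so it is common to all cells. If $u\ge2$, then $s$ just
lowers $u$ by one. If $u=1$, then $s$ replaces $N$ by a polynomial $N^+$, where $N-D$
is a monomial times $N^+$. Thus $N\mapsto N^+$ is a cyclic permutation of the finite
set $\mathcal N$ of numerators, and $N^+$ is prime to $N$.

\begin{lemma}\label{two}
The set $\mathcal N$ has at most two elements, and $\iota$ takes the numerator $N$
to $N^+$.
\end{lemma}

\begin{proof}
Since $\tau\tau^*=\Theta$, there is a polynomial $N_0$ such that $\iota$ permutes
$\mathcal N$ by $N\mapsto N_0/N$. So the average degree on $\mathcal N$ is
$\frac12\deg N_0$. The coprime polynomials $N$ and $N^+$ both divide $N_0$, so their
product does. The average degree of $NN^+$ is $\deg N_0$. Hence $NN^+=N_0$ for every
$N$, and $N^{++}=N$.
\end{proof}

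\subsection{Proof of (a)$\Rightarrow$(b)}

The \emph{state} of a cell is its function $\tau$ together with the sign of
$\operatorname{Im}R_0$. Take one half-plane for each state, and glue these along the
three real intervals by the crossing rules. This gives a covering
$R_1:Z\to\PP^1$, branched only over $\pm2$ and $\infty$, and a factorization
$R_0=R_1\circ R$. Since $R_0$ is a polynomial, we may take $Z=\PP^1$, with $R$ and
$R_1$ polynomials over $\Qb$.

At $q=1$, the changes of $\xi$ define a projective local system on $Z$ away from
$R_1^{-1}\{\pm2,\infty\}$. Its pullback by $R$ is the projective local system of
$f^0$. The point $\xi=\infty$ is fixed by the monodromy at infinity and pulls back to
$f^0$.

We claim that the local monodromy is nontrivial at no more than two finite points of
$Z$. The points over $\pm2$ correspond to the cycles of $\iota s$ on the states. If
$u\ge2$, then $\iota s\tau=q\,\iota\tau$ also has $u\ge2$, and the change of
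coordinate is $\xi\mapsto Cq^2/\xi$ with $C$ depending only on $\Theta$. This is an
involution. So only states with $u=1$, and fixed states of $\iota s$ with $u\ge2$,
can give nontrivial monodromy.

With a given numerator, $u$ takes the values $1,\ldots,m$. By Lemma \ref{two},
$\iota$ exchanges the numerators, so $m$ is the same for both. There are three cases.
\begin{enumerate}
\item If $|\mathcal N|=2$, there are $2m$ states. Two have $u=1$, and none with
$u\ge2$ is fixed.
\item If $|\mathcal N|=1$ and $m$ is odd, there are $2m$ states, two of them with
$u=1$. For $u\ge2$, the map $\iota s$ sends $u$ to $m+2-u$, so none of these is
fixed.
\item If $|\mathcal N|=1$ and $m$ is even, there are $m$ states. One has $u=1$, and
one with $u\ge2$ is fixed.
\end{enumerate}
This proves the claim. Move the exceptional points into $\{0,1\}$ by an affine
change of $Z$.

The monodromy group on $Z$ contains that of $f^0$ with finite index, so it is
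finite. By the Riemann--Hilbert correspondence, it belongs to a Riccati equation with
algebraic solutions. The point $\xi=\infty$ gives a solution $F$ that is a Laurent
series in $1/z$. The series $f^0$ and $F(R(z))$ have the same monodromy, so they are
equivalent. This proves (b). \hfill$\square$

\section{The evaluation}\label{eval}

\subsection{Proof of (b)$\Rightarrow$(c)}

Suppose that $F$ is quadratic, or that its monodromy is reducible and hence cyclic.
Then $F$ is equivalent to $(1-1/z)^\lambda$ for some rational $\lambda\notin\Z$. This
is equivalent to the Gauss series with $(a,b,c)=(1-\lambda,0,1)$.

Otherwise, lift the projective monodromy to $GL_2$ so that the loop at $z=\infty$
acts trivially on the line of $F$, and the loop at $z=1$ has an eigenvalue $1$. By
Riemann's theorem, this irreducible representation is the monodromy of a
hypergeometric equation in $y=1/z$. The local monodromy at $y=0$ is semisimple and
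not scalar, so the line of $F$ is that of ${}_2F_1(a,b;c;y)$. Hence $F$ is equivalent
to the logarithmic derivative of this function. By the contiguity relations, it is
equivalent to $G$. \hfill$\square$

\subsection{Proof of (c)$\Rightarrow$(a)}

Gauss's continued fraction has the form
$$G=\frac{1}{z-b_0-\displaystyle\frac{\lambda_1}{z-b_1-\cdots}},$$
where $b_j$ and $\lambda_j$ are rational in $j$ for large $j$. No $\lambda_j$
vanishes, because $G$ is irrational.

By the Smith normal form, $f$ is obtained from $G(R(z))$ in three steps: a
transformation in $GL_2(\Qb[z])$, giving a series $\phi$; multiplication by a monic
polynomial $p$; and another transformation in $GL_2(\Qb[z])$. The last step preserves
(a), so it suffices to evaluate $H_m(p\phi)$.

The series $\phi$ and $G(R(z))$ have a common tail. So the large normal indices of
$\phi$ are $N=Mj+\mathrm{const}$, where $M=\deg R$. The corresponding monic
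denominators satisfy
\begin{equation}\label{three}
q_{j+1}=r^{-1}(R-b_j)q_j-r^{-2}\lambda_jq_{j-1},
\end{equation}
where $r$ is the leading coefficient of $R$. By (\ref{tail}), $H_N(\phi)$ is a
product in $j$. By the Christoffel--Darboux formula, the inverse of $A_N(\phi)$ is
the coefficient matrix of
\begin{equation}\label{cd}
\frac{q_j(z)q_{j-1}(w)-q_{j-1}(z)q_j(w)}{\delta_j\,(z-w)},\qquad
\delta_{j+1}/\delta_j=r^{-2}\lambda_j .
\end{equation}

Given $m$, take the least such $N\ge m+\deg p$. Rewrite the columns of $A_N(\phi)$
in the monic basis $1,z,\ldots,z^{\deg p-1},p,zp,\ldots$. Then $H_m(p\phi)$ is a
minor of this matrix. Jacobi's identity for complementary minors gives
$$H_m(p\phi)=\pm H_N(\phi)\det C_m ,$$
where $C_m$ has the bounded size $N-m$. An entry of $C_m$ is obtained from (\ref{cd})
by taking one of the top coefficients in $z$, dividing by $p(w)$, and taking either a
coefficient of the remainder or one of the top coefficients of the quotient.

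On each residue class of $m$ modulo $M$, these entries are fixed polynomials in
$1/\delta_j$, in boundedly many top coefficients of $q_j$ and $q_{j-1}$, and in the
coefficients of their remainders modulo $p$. All these sequences are P-recursive by
(\ref{three}). Sums, products and interlacings of P-recursive sequences are
P-recursive. This proves (a) and completes the proof of Theorem \ref{main}.
\hfill$\square$

\section{Special cases}\label{special}

The Hankel determinants of a rational series are eventually zero, so they are an
almost product. With this remark, Corollary \ref{c1} follows from (b) and the list of
finite subgroups of $PGL_2(\C)$.

\subsection{The $(\beta,\alpha)$-case}

Let $t=1+t^\beta/z$. By Lagrange inversion, the generating function of (\ref{ab}) is
$$f=\frac{t^{\alpha+2}}{z\,(\beta-(\beta-1)t)\,(t-x(t-1))}.$$
The covering $z=t^\beta/(t-1)$ is branched over $0$, $\infty$ and
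$\beta^\beta/(\beta-1)^{\beta-1}$. Its local monodromies are a $\beta$-cycle, a
$(\beta-1)$-cycle and a transposition, so its group is $S_\beta$.

If $\beta\le3$, then $f$ is rational or satisfies (b) with $R$ linear. Let
$\beta\ge4$. The fiber through $t=\beta/(\beta-1)$ has at least three points, and $f$
has a pole at one or two of them. So $f$ is irrational. Since $S_\beta$ is primitive,
$f$ generates $\Qb(t)$ over $\Qb(z)$. A constant cross-ratio of four conjugates would
be invariant under all permutations of them, which is impossible. Hence $f$ is not
Riccati. This proves Corollary \ref{c2}.

\subsection{A cube root with three branch points}

The series of Corollary \ref{c3} has local monodromy of order three at $0,1,a$, and
is unramified elsewhere. Suppose (b) holds with $m=\deg R$. The local monodromies of
$F$ at $0$ and $1$ are both nontrivial. Let their orders be $e_0\le e_1$, exchanging
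the two points if necessary.

Over a point of order $e$, the multiplicity of $R$ is at least $e/3$ at a branch
point of $f$, and is a multiple of $e$ elsewhere. Branch points of $f$ occur only
where $3$ divides $e$. Since $R^{-1}\{0,1\}$ has at least $m+1$ points,
$$m+1\le m/e_0+m/e_1+2 .$$
If $e_0=2$, then $R$ is a square. The possibilities are $m=2$; $(e_0,e_1)=(2,3)$ with
$m=4$ or $6$; and $(e_0,e_1)=(3,3)$ with $m=3$.

For $m=2,4$, the polynomial $R$ factors through a quadratic, so $0,1,a$ form an
arithmetic progression in some order. For $m=3,6$, the inequality is an equality.
Then $0,1,a$ form a fiber of a cubic with a single finite critical point, so they are
the vertices of an equilateral triangle. Conversely, in these two situations $f$ is
equivalent to $(1-C/(z-z_0)^k)^{1/3}$ with $k=2$ or $3$, and (b) holds. This proves
Corollary \ref{c3}.

\section{Discussion and conjectures}\label{disc}

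Theorem \ref{main} replaces the search for an evaluation by a question about a finite
covering of the line. When the answer is positive, Section \ref{eval} gives the
evaluation as a product times a determinant of bounded size.

We leave two questions open. First, Definition \ref{def} uses one product for all
residue classes of $n$. We expect that allowing unrelated products on different
classes gives no new algebraic series, but our proof of Proposition \ref{sizeprop}
does not cover this.

Second, we conjecture that (a) and (c) remain equivalent for every irrational $f$
satisfying a Fuchsian linear differential equation. This would include the generating
functions of the Ap\'ery and Franel numbers. Section \ref{riccati} relies on $f$
having finitely many conjugates, and so does the last step of Lemma \ref{red}.

\section{Appendix I: Minors of Hankel matrices}

In both proofs we rescale $z$ so that $r_v=1$.

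\subsection{Proof of Lemma \ref{local}}

The numbers $-\log\sigma_{n-k+1}(A_n)$ are nonnegative and add up to
$|\log D_n(A_n)|$. So for some $k\in[\ell,\ell']$, the number
$\Lambda=-\log\sigma_{n-k+1}(A_n)$ satisfies
\begin{equation}\label{pigeon}
k\Lambda\le|\log D_n(A_n)|/\log(\ell'/\ell).
\end{equation}
Call a quantity \emph{large} if it is at least $e^{-O(\Lambda+\eta)}$. By the lemmas
of Gauss and Gelfond, norms of polynomials of degree $O(n)$ are multiplicative up to
factors $e^{O(\eta)}$.

Let $Q$ have norm $1$ and degree at most $n-k$. The space spanned by
$Q,zQ,\ldots,z^{k-1}Q$ has dimension $k$, so $A_n$ has norm at least $e^{-\Lambda}$
on it. Therefore
\begin{equation}\label{roth}
\mbox{one of the first $n+k$ coefficients of $\{Qf\}$ is large.}
\end{equation}

For each $j$, choose $Q_j$ of norm $1$ and degree at most $j$ such that
$E_j=\{Q_jf\}=O(z^{-j-1})$. Put $P_j=[Q_jf]$ and
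$$X_{ij}=Q_iP_j-Q_jP_i=Q_jE_i-Q_iE_j .$$

\emph{A large cross term.} Let $i=n-3k$ and $j=n+3k$. By (\ref{roth}), one of the
first $4k$ coefficients of the power series $z^{i+1}E_i$ in $y=1/z$ is large. The
same is true of $z^{-j}Q_j$, since otherwise deleting the top $4k$ coefficients of
$Q_j$ would contradict (\ref{roth}).

Truncate both power series modulo $y^{12k}$. At a radius $\varrho<1$, their product
has norm at least $e^{-O(\Lambda+\eta)}\varrho^{8k}$. Its terms of degree at least
$12k$ contribute at most $e^{O(\eta)}\varrho^{12k}$. We can choose $\varrho$ so that
the first bound dominates and $\varrho^k$ is large. Then one of the first $12k$
coefficients of the product is large. Since $Q_iE_j=O(z^{-6k-1})$, this is a
coefficient of $X_{ij}$. So $\|X_{ij}\|$ is large.

\emph{Bisection.} The identity $Q_lX_{ij}=Q_jX_{il}+Q_iX_{lj}$ shows that one of
$\|X_{il}\|$ and $\|X_{lj}\|$ is at least $e^{-O(\eta)}\|X_{ij}\|$. Repeated
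bisection gives nested intervals $[i_t,j_t]$, ending with some $[m-1,m]$, such that
$$j_t-i_t\le\lceil6k/2^t\rceil,\qquad \|X_{i_tj_t}\|\ge e^{-O(\Lambda+(t+1)\eta)} .$$

\emph{The singular values of $A_m$.} Let $i<m\le j$, let $\deg Q\le i$, and put
$E=\{Qf\}$. The same identity, with $Q$ in place of $Q_l$, reads
$$QX_{ij}=Q_i[Q_jE]-Q_j[Q_iE].$$
The right side involves only the first $j$ coefficients of $E$. So all singular
values of the Hankel matrix with $j$ rows and $i+1$ columns are at least
$e^{-O(\eta)}\|X_{ij}\|$. By interlacing, this bound holds for all but $j-i-1$
singular values of $A_m$.

Thus, for each $t$, at most $6k/2^t$ singular values of $A_m$ lie below
$e^{-O(\Lambda+(t+1)\eta)}$. Summing over $t$, the product of the smallest $12k$ of
them is at least $e^{-O(k\Lambda+k\eta)}$. Since $|m-n|\le3k$ and all singular values
are at most $1$, interlacing gives
$$D_{n-\ell}(A_{n+\ell})\le D_{n-9k}(A_m)\le D_m(A_m)\,e^{O(k\Lambda+k\eta)} .$$
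Now apply (\ref{pigeon}). \hfill$\square$

\subsection{Proof of Lemma \ref{caplow}}

For a probability measure $\mu$ in the disc $|z|<r$,
$$\iint\log|1-z\bar w/r^2|\,d\mu\,d\mu
=-\sum_{k\ge1}\frac1{kr^{2k}}\Big|\int z^kd\mu\Big|^2\le0 .$$
So the Green energy of $\mu$ is at most $\log r$ plus its logarithmic energy. In (S3)
we therefore have $e^{-I}\ge\cp S/r$.

Let $\Gamma=[a_{i+j}r^{-i-j-1}]_{i,j\ge0}$. By \cite{AAK}, $\sigma_{j+1}(\Gamma)$ is
the uniform distance on the circle from $f$ to the meromorphic functions with at most
$j$ poles in the disc. Taking principal parts gives
$\epsilon_j=O(\sigma_{j+1}(\Gamma))$. Hence
$$D_n(\Gamma)\ge(\cp S/r)^{n^2}e^{-o(n^2)} .$$

The left side is at most the sum of the absolute values of the $n\times n$ minors of
$\Gamma$. Say that a minor has excess $e$ if its row and column indices add up to
$n(n-1)+e$. There are at most $4^e$ such minors, and each is at most $r^{-n^2-e}$. If
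$r$ is large in terms of $\varepsilon$, those with $e>\varepsilon^2n^2$ are
negligible. So some minor of $[a_{i+j}]$ with excess at most $\varepsilon^2n^2$ is at
least $(\cp S)^{n^2}e^{-2\varepsilon^2n^2}$.

At most $\varepsilon n$ of its rows and $\varepsilon n$ of its columns have index
$\ge n+\ell$. Deleting them and using interlacing proves the lemma. \hfill$\square$

\section{Appendix II: The matrix series $\Phi$}

Choose a nonzero polynomial multiple $\partial$ of $d/dz$ that preserves $\cO$. It
extends to $\mathcal L$ and kills the idempotents $e_i$.

\subsection{Proof of Lemma \ref{rank}}

It suffices to show that, for a large constant $C$, no nonzero $Q\in\cO$ of degree
$<n$ has $E=\Phi Q-P=O(z^{-n-C})$ with $P\in\cO$. For such a $Q$, the element
$$Q\,\partial P-P\,\partial Q=E\,\partial Q-Q\,\partial E$$
of $\cO$ is $O(z^{O(1)-C})$, and so is zero. Hence $P=cQ$ for a constant $c$.

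It follows that $e_iQ=O(z^{O(1)-n-C})$ whenever $c_i\ne c$. The algebras
$e_i\mathcal L$ have equal dimension, so by (C1) these components account for at
least half of $\mathcal L$. On the other components $Q=O(z^{n+O(1)})$. The norm of
$Q$ is then a polynomial that vanishes at infinity. So $Q=0$. \hfill$\square$

\subsection{Proof of Lemma \ref{transfer}}

We adapt the Wronskian method of Osgood \cite{Os} and Steinmetz \cite{Ste}, which
replaces moving targets by constant ones.

\emph{Constant matrices.} Let $V_t$ be the $K$-span of the monomials of degree at
most $t$ in $\varphi_1,\ldots,\varphi_d$. Its dimension $s$ is linear in $t$ for
large $t$, and $s^+=\dim V_{t+1}=s+O(1)$. Choose a basis $w_1,\ldots,w_{s^+}$ of
$V_{t+1}$ with distinct orders at $\mathfrak p$, such that $w_1,\ldots,w_s$ is a basis
of $V_t$ with increasing orders. Write
$$\varphi_iw_a=\sum_bM^i_{ba}w_b,\qquad 1\le a\le s .$$
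The first $s$ rows of $M^i$ form a triangular matrix with diagonal entries $c_i$. We
multiply all the $w_b$ by a common denominator, so that they lie in $\cO$.

Put $\Psi=\sum e_i\otimes M^i$. The matrix $A_n(\Psi)$ has a block triangular
submatrix with $s$ diagonal blocks $A_n(\Phi)$. If $k$ is the size of $\mu_n$, then
$\mu_n^s$ is a minor of $A_n(\Psi)$ of size $sk$. Hence
\begin{equation}\label{minor}
\big(|\mu_n|_v\,r_v^{-gn^2}\big)^s\le D_{sk}(A_n(\Psi)).
\end{equation}

\emph{A factorization.} For $Q\in\cO^s$, write $\Psi Q=P+E$ with $P=[\Psi Q]$. For
$0\le j<s^+$, put
$$q_j=\sum_aw_a\partial^jQ_a,\qquad p_j=\sum_bw_b\partial^jP_b,\qquad
u_j=\sum_bw_b\partial^jE_b .$$
Since $\partial\Psi=0$, we have $(\sum\varphi_ie_i)\,q_j=p_j+u_j$. We may take
$m_1,\ldots,m_4\in\cO$. Since $\sum\varphi_ie_i=(m_1f+m_2)/(m_3f+m_4)$, this becomes
\begin{equation}\label{factor}
f\cdot(m_1q_j-m_3p_j)=(m_4p_j-m_2q_j)+(m_3f+m_4)u_j .
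\end{equation}
Restrict $Q$ to the subspace on which all the $(m_3f+m_4)u_j$ have zero polynomial
part. There (\ref{factor}) gives
$$u_j=(m_3f+m_4)^{-1}\{f\cdot(m_1q_j-m_3p_j)\}.$$
We recover $E$ from the $u_j$ by Cramer's rule, applied to
$$\sum_b(\partial^jw_b)E_b=\sum_l(-1)^l\binom jl\partial^{j-l}u_l .$$
The Wronskian $\det[\partial^jw_b]$ is nonzero, because the $w_b$ are independent
over the constants. Let $\Delta\in K[z]$ be its norm, made monic. We obtain
\begin{equation}\label{uw}
z^{-\deg\Delta}\Delta\cdot\{\Psi Q\}=\mathcal U\{f\cdot\mathcal WQ\}.
\end{equation}
Here $\mathcal WQ=(m_1q_j-m_3p_j)_j$ is a vector of $gs^+$ polynomials, and
$\mathcal U$ is a matrix differential operator.

\emph{Estimates.} The nonzero elements of $V_{t+1}$ have orders $O(t)$ at
$\mathfrak p$. So the $w_b$ and $M^i$ can be found by linear algebra on $O(t)$ Taylor
coefficients of monomials. All the data above are then built from fixed data by
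products, derivatives and determinants of size polynomial in $s$. Their degrees and
heights are $s^{O(1)}$. Consequently:
\begin{itemize}
\item our subspace has codimension $s^{O(1)}$;
\item $\mathcal U$ and $\mathcal W$ raise degrees by at most $s^{O(1)}$;
\item on series with exponents between $-2n$ and $2n$, the operators $\mathcal U$,
$\mathcal W$ and multiplication by $z^{-\deg\Delta}\Delta$ have norms at most
$\kappa_v$, where $\kappa_v\ge1$ and $\sum_v\log\kappa_v\le s^{O(1)}\log n$.
\end{itemize}
Take $t=\lfloor n^{2\theta}\rfloor$, with $\theta$ so small that all these
quantities $s^{O(1)}$ are at most $\sqrt n$.

Keep the first $n$ coefficients in (\ref{uw}). The right side then factors through
the direct sum of $gs^+$ copies of $A_{n+\ell}$. On the left, multiplication by
$z^{-\deg\Delta}\Delta$ is a unitriangular matrix of size $gs^+n$. Since its
determinant is $1$, every exterior power of its inverse has norm at most
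$\kappa_v^{gs^+n}$.

By Lemma \ref{rank}, $sk-\sqrt n\ge gs^+(n-\ell)$ for large $n$. The singular values
of $A_{n+\ell}$ are at most $1$. Interlacing therefore gives
$$D_{sk}(A_n(\Psi))\le\kappa_v^{O(sn)}D_{n-\ell}(A_{n+\ell})^{gs^+}
\le\kappa_v^{O(sn)}D_{n-\ell}(A_{n+\ell})^{gs}.$$
Combine this with (\ref{minor}), take logarithms, and divide by $s$. The errors add
up to $O(n^{3/2}\log n)$. \hfill$\square$

\subsection{Proof of Lemma \ref{gain}}

The matrix $\Phi$ is single-valued and meromorphic off $S$. Add its finitely many
finite poles to $S$. This does not change the capacity, and $S$ still has empty
interior and connected complement.

Near $I$, the $g$ embeddings of $L$ diagonalize both boundary values of $\Phi$. At an
embedding $\omega$ the eigenvalue is $c_i$, where $\omega(x_i)$ is the relevant
boundary value of $f$. By (C2), the jump of $\Phi$ vanishes at some embedding
$\omega_0$.

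By Lavrentiev's theorem, every continuous function on $S$ is a uniform limit of
polynomials. Apply this to a bump function supported inside $I$ times the idempotent
of $\omega_0$. We obtain $U\in\cO\otimes\C$ such that
\begin{itemize}
\item the matrix of $U$ has norm less than $1/4$ on the closure of $S\setminus I$;
\item $|\omega(U)|<1/4$ on $I$ for $\omega\ne\omega_0$;
\item $|\omega_0(U)|>1/2$ on a subarc $J$ of $I$.
\end{itemize}

Fix $\varepsilon>0$. Let $\Omega$ be a smoothly bounded neighborhood of $S$, contained
in a fixed disc, with $\cp\overline\Omega<e^\varepsilon\cp S$. Give polynomial
vectors of degree $<n$ the norm of $L^2(\partial\Omega)$. Then $A_n(\Phi)$ is the
matrix, in the monomial basis, of the bounded form
$$\mathcal B(u,u')=\frac1{2\pi i}\int_{\partial\Omega}u'^{\,T}\Phi u\,dz .$$

Let $u=qU^m$, where $q$ is a scalar polynomial of degree at most $\delta m$. Contract
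the contour onto $I$ and onto the boundary of a small neighborhood of the closure of
$S\setminus I$. On $I$ only the jump of $\Phi$ contributes, and it annihilates the
$\omega_0$-component. Hence
$$|\mathcal B(u,u')|\le C4^{-m}\sup_\Omega|q|\;\|u'\|,\qquad
\|u\|\ge C^{-1}2^{-m}\sup_J|q| .$$
By the Bernstein--Walsh inequality, $\sup_\Omega|q|\le(4/3)^m\sup_J|q|$ if $\delta$
is small. Take $m=\lfloor\delta'n\rfloor$, with $\delta'$ so small that $\deg u<n$.
Neither $\delta$ nor $\delta'$ depends on $\varepsilon$. Thus at least $\delta m$
singular values of $\mathcal B$ are $O((2/3)^m)$. For $k=gn-O(1)$ this gives
$$D_k(\mathcal B)\le e^{-c'n^2+O(n)},$$
with $c'>0$ independent of $\varepsilon$.

Let $\mathcal G$ be the triangular matrix that expresses the monomials in orthonormal
polynomials. The monic orthogonal polynomial of degree $j$ has norm
$O((e^\varepsilon\cp S)^j)$, by comparison with the Chebyshev polynomial of
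$\overline\Omega$. Also $\|\mathcal G^{-1}\|\le e^{O(n)}$, since $\Omega$ contains a
disc. Therefore
$$D_k(\mathcal G)\le|\det\mathcal G|\,\|\mathcal G^{-1}\|^{gn-k}
\le(e^\varepsilon\cp S)^{gn^2/2}e^{O(n)} .$$
Finally, by Lemma \ref{rank},
$$|\mu_n|_{v_0}\le D_k(\mathcal G)^2D_k(\mathcal B)
\le(\cp S)^{gn^2}e^{(g\varepsilon-c')n^2+O(n)} .$$
Choose $\varepsilon<c'/g$. \hfill$\square$

\section{Appendix III: Proof of Lemma \ref{val}}

Consider the map
$$\mathcal T_m:(a,b)\mapsto aP+bQ\bmod y^{2m}$$
on pairs of polynomials of degree $<m$. Dividing by $Q$ and eliminating $b$ gives
$$\det\mathcal T_m=\pm Q(0)^{2m}H_m(P/Q).$$
We must show that $\ord\det\mathcal T_m$ is bounded for infinitely many $m$.

On $\PP^1$ over $\mathfrak o$, the same formula defines a map of sheaves
$\mathcal O(m-1)^2\to\mathfrak o[y]/y^{2m}$. Since $P$ and $Q$ are coprime, the ideal
$(P,Q)$ of $\mathfrak o[[y]]$ has finite colength $c$. The image of our map has
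colength at most $c$ and is flat over $\mathfrak o$. Its kernel $\mathcal E_m$ is
therefore a vector bundle of rank two and degree $-2$, and the reduction
$\overline{\mathcal E}_m$ embeds in $\mathcal O(m-1)^2$.

Suppose $\overline{\mathcal E}_m$ has no nonzero section. Its Euler characteristic is
zero, so its first cohomology vanishes, and then so does that of $\mathcal E_m$. In
this case $\mathcal T_m$ maps onto the image sheaf, and $\ord\det\mathcal T_m\le c$.

It remains to exclude the possibility that $\overline{\mathcal E}_m$ has a nonzero
section $s_m$ for every large $m$. Since $\mathcal E_{m+1}\subset\mathcal E_m(1)$,
the product $s_m\wedge s_{m+1}$ would be a section of a line bundle of degree $-1$,
and so would vanish. All the $s_m$ would then be polynomial multiples, of degree $<m$,
of one coprime pair $(a,b)$. This gives $a\overline P+b\overline Q=O(y^m)$ for every
large $m$, contrary to the independence of the reductions. \hfill$\square$

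\end{document}
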